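\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ham}{ham}
\newcommand{\wsp}{\omega_{\mathrm{SP}}}
\title{Compact polymers on inhomogeneous lattices\\ beyond the saddle point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformations of a compact polymer on a lattice are counted by Hamiltonian
cycles. For lattices with inequivalent sites, Higuchi estimated their number by a
saddle point approximation. I prove this estimate, together with its leading
correction, for spread-out lattices of any dimension whose coordination numbers
are of large order $q$. The error in the entropy per vertex is $O(q^{-1-\eta})$
with $\eta>0$, uniformly in the size of the lattice. The connectivity constant is
thus determined up to an additive error that tends to zero. The correction
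vanishes when the edges used by the saddle point form a bipartite graph, and is
negative and of order $1/q$ otherwise. I also confirm that the estimate is
monotone under addition of edges and find all cases of equality.
\end{abstract}

\noindent
Keywords: Hamiltonian cycle; compact polymer; saddle point; matrix scaling;
thermodynamic limit

\section{Introduction}
A ring polymer that fills a lattice $G$ without meeting itself traces a
Hamiltonian cycle of $G$. If $G$ has $N$ vertices and $\mathcal H(G)$ such
cycles, the entropy per vertex is $N^{-1}\log\mathcal H(G)$. Its limit for large
lattices is written $\log\omega$, and $\omega$ is the connectivity constant.
Everything said below about $\omega$ holds for every limit point, so the
existence of the limit is not assumed.

Orland, Itzykson and de Dominicis \cite{OID} obtained $\omega\simeq q/e$ for
homogeneous lattices of coordination number $q$ from the saddle point of an O($n$)
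field theory. Higuchi \cite{Hig99} extended this to lattices with a sublattice
structure; see also ref.~\cite{Suzuki}. In terms of the adjacency matrix $\Delta$,
his estimate reads
\begin{equation}
 \wsp=\frac1e\prod_i\Bigl(\frac{x_i^2}{2}\Bigr)^{1/N},
 \qquad\text{where}\quad \sum_j\frac{2\Delta_{ij}}{x_ix_j}=1\quad\text{for all }i,
 \label{sp}
\end{equation}
with $x_i$ constant on each sublattice. His transfer matrix data show that the
accuracy is uneven. The difference $\log\omega-\log\wsp$ is $0.0009$ for the
square lattice but $-0.0509$ for the triangular one. He asked why the
approximation succeeds, and suggested that $\wsp$ never decreases when edges are
added.

Corrections have been computed formally for homogeneous lattices, by an expansion
in $1/q$ \cite{NCF} and by integrating over quadratic fluctuations
\cite{OID,Hig98}. The second method gives a ratio of determinants. Neither these
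calculations nor the field theory of the square lattice in ref.~\cite{JK} come
with error bounds.

The rigorous asymptotic results concern other kinds of graphs. Cuckler and Kahn
\cite{CK} proved an entropy formula, equivalent to \eqref{sp}, for graphs with all
degrees at least $N/2$. There are also estimates for pseudo-random graphs
\cite{Kriv} and for hypercubes \cite{FS}. McCullagh \cite{McC} found a determinant
formula for the permanent of a doubly stochastic matrix with entries of order
$1/N$ and a fixed spectral gap. Yi \cite{Yi} recently treated hafnians in this
setting, and Divoux and Wang \cite{DW} treated Hamiltonian cycles. None of these
results reaches the thermodynamic limit of a lattice, in which the degrees stay
fixed and the gap closes as $N\to\infty$.

In this article I treat that limit. For a class of inhomogeneous lattices with
coordination numbers of order $q$, not necessarily periodic, I prove
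\begin{equation}
 \frac{\log\mathcal H(G)}{N}=\log\wsp
 +\frac1{2N}\log\frac{\det'(1-P)}{\det'(1+P)}+O(q^{-1-\eta})
 \label{main}
\end{equation}
uniformly in $N$. Here $P_{ij}=2\Delta_{ij}/(x_ix_j)$, and the prime omits the
eigenvalues $\pm1$ of $P$. The second term is the inhomogeneous counterpart of the
formal ratio in ref.~\cite{Hig98}. To my knowledge it had not been established in
the thermodynamic limit, even for homogeneous lattices. It is a sum over closed
walks of odd length, which offers an explanation of the contrast between the
square and triangular lattices.

Section \ref{sec:entropy} recasts \eqref{sp} as a maximum of entropy and settles
the question of monotonicity. Section \ref{sec:result} states \eqref{main}
precisely, and section \ref{sec:examples} applies it. The proof follows. I count
configurations in one block in section \ref{sec:gauss}, cut the lattice into
blocks in section \ref{sec:blocks}, and derive matching bounds in section
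\ref{sec:bounds}. Section \ref{sec:summary} is a summary.

\section{Entropy representation}\label{sec:entropy}
Let $G$ have vertex set $V$ with $N=\#V\ge3$. Let $\mathcal P(G)$ be the set of
doubly stochastic matrices that vanish wherever $\Delta$ does. I assume that it is
not empty, since otherwise $\mathcal H(G)=0$. The entropy
$h(X)=-\sum_{ij}X_{ij}\log X_{ij}$ is strictly concave. Hence it has a unique
maximizer $P$ on $\mathcal P(G)$, which is symmetric and invariant under the
automorphisms of $G$. I define
\begin{equation}
 \log\wsp:=h(P)/N-1. \label{ent}
\end{equation}
The connection between this maximum and matrix scaling is classical \cite{SK,CK},
and I recall the short arguments.

First, \eqref{ent} agrees with \eqref{sp}. Put $X_{ij}=2\Delta_{ij}/(x_ix_j)$ with
any positive $x_i$. For $Y\in\mathcal P(G)$,
\[
 h(Y)-\sum_i\log\frac{x_i^2}{2}=\sum_{ij}Y_{ij}\log\frac{X_{ij}}{Y_{ij}}
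 \le\sum_{ij}X_{ij}-N .
\]
Suppose that $X$ equals, or tends to, some $X^*\in\mathcal P(G)$. The choice
$Y=X^*$ shows that $\sum_i\log(x_i^2/2)\to h(X^*)$. The inequality then gives
$h(Y)\le h(X^*)$ for all $Y$, so $X^*=P$. This includes the saddle points that
ref.~\cite{Hig99} reaches only as limits.

Call an edge $ij$ \emph{active} if $P_{ij}>0$. Since $-x\log x$ has infinite slope
at zero, every member of $\mathcal P(G)$ is supported on active edges. Thus, if
the matrix of a permutation $\sigma$ lies in $\mathcal P(G)$, one can move $P$
slightly towards it or away from it. Stationarity gives
$\prod_iP_{i\sigma(i)}=e^{-h(P)}$. Therefore
\begin{equation}
 2\mathcal H(G)=(e\,\wsp)^N\ham P,\qquad
 \ham P:=\sum_{\sigma\text{ an $N$-cycle}}\ \prod_iP_{i\sigma(i)} .
 \label{ham}
\end{equation}

Now let $G'$ arise from $G$ by adding edges. Then
$\mathcal P(G)\subset\mathcal P(G')$, so $\wsp^G\le\wsp^{G'}$, as suggested in
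ref.~\cite{Hig99}. By uniqueness of the maximizer, equality holds if and only if
no added edge is active in $G'$. In that case no Hamiltonian cycle uses an added
edge, so
\begin{equation}
 \wsp^G=\wsp^{G'}\quad\Longrightarrow\quad\mathcal H(G)=\mathcal H(G').
 \label{sat}
\end{equation}

\section{Saddle points for spread-out lattices}\label{sec:result}
\subsection{The corrected estimate}
Fix positive integers $d$ and $R$. I call $G$ \emph{spread out on the scale $q$}
if $V$ is divided into \emph{cells}, which are the nodes of a connected simple
graph $\Gamma$, with the following properties.
\begin{enumerate}
\item[(A1)] Each cell has between $q/R$ and $Rq$ vertices. A ball of radius
 $r\ge1$ in $\Gamma$ has at most $Rr^d$ cells.
\item[(A2)] $P_{ij}\le R/q$ for all $i,j$. If the cells of $i$ and $j$ are
 adjacent, then $P_{ij}\ge1/(Rq)$. If their distance exceeds $R$, then $P_{ij}=0$.
\item[(A3)] Either $\Gamma$ is bipartite and $P_{ij}=0$ whenever the cells of $i$
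 and $j$ are on the same side (the \emph{bipartite case}), or every ball of radius
 $R$ in $\Gamma$ contains an odd cycle.
\end{enumerate}
Between nearby cells that are not adjacent, the pattern of edges may be irregular.
Write $m$ for the number of cells, and put
\begin{equation}
 \delta(G):=\frac1{2N}\sum_{\lambda\ne\pm1}\log\frac{1-\lambda}{1+\lambda},
 \label{delta}
\end{equation}
where $\lambda$ runs over the eigenvalues of $P$ with multiplicity.

\paragraph{Theorem.}
\emph{Let $\eta=1/(1200d)$. There are $q_0$ and $C$, depending only on $d$ and
$R$, such that every $G$ that is spread out on a scale $q\ge q_0$ and has
$N\ge q^2$ vertices satisfies}
\begin{equation}
 \Bigl|\frac1N\log\mathcal H(G)-\log\wsp-\delta(G)\Bigr|\le Cq^{-1-\eta}.
 \label{thm}
\end{equation}
\emph{In the bipartite case $\delta(G)=0$. Otherwise
$-C/q\le\delta(G)\le-1/(Cq)$.}

\medskip
Since $\wsp=O(q)$, this gives
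$\mathcal H(G)^{1/N}=\wsp e^{\delta(G)}+O(q^{-\eta})$. From now on $c$, $C$ and the
constants in $O(\cdot)$ are positive and depend only on $d$ and $R$. They may
change from line to line. The operator norm is $\|\cdot\|$, and $s_l(\cdot)$ are
the singular values.

\subsection{Spectral bounds}\label{sec:spectrum}
Let $B$ be a connected set of $m_B\ge2$ cells which, except in the bipartite case,
contains an odd cycle. Let $I$ and $J$ be sets of vertices in $B$, each with at
least $cq$ vertices from every cell of $B$. Let $X$ be a nonnegative $I\times J$
matrix that vanishes where $P$ does. Suppose that its entries are at most $C/q$,
and at least $c/q$ between adjacent cells.

Give each cell $K$ of $B$ a row node $K\cap I$ and a column node $K\cap J$. Join a
row node to a column node when their cells are adjacent. The resulting graph
$\tilde B$ has two components in the bipartite case and one otherwise. I call them
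\emph{classes}. By (A3), $X$ vanishes between different classes.

For a real vector $y$ on the disjoint union $I\sqcup J$, put
$\mathcal D(y)=\sum_{ij}X_{ij}(y_i-y_j)^2$. Let $T$ be a subtree of $\tilde B$ with
$k\ge1$ edges, and let $\mathcal D_T$ be the part of this sum that belongs to its
edges. If $\bar y$ is the mean of $y$ over the rows and columns in $T$, then
\begin{equation}
 \sum_{a\in T}(y_a-\bar y)^2\le Ck^2\,\mathcal D_T(y). \label{poincare}
\end{equation}
Indeed, an edge of $T$ contributes at least $cq$ times the sum of three terms: the
variances of $y$ on its two nodes and the squared difference of the two means. By
the Cauchy--Schwarz inequality, the means on any two nodes then differ by at most
$(Ck\mathcal D_T/q)^{1/2}$. Summing over the $O(kq)$ rows and columns gives
\eqref{poincare}.

Suppose in addition that $X$ is doubly stochastic. A class $\kappa$ then has
equally many rows and columns, say $n_\kappa$. Let $\Pi_{ij}=1/n_\kappa$ if row $i$
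and column $j$ both lie in class $\kappa$, and $\Pi_{ij}=0$ if their classes
differ. I claim that $E=X-\Pi$ satisfies
\begin{equation}
 \|E\|\le1-c\,m_B^{-2},\qquad
 \sum_ls_l(E)^k\le Cm_Bk^{-1/2}\quad(k\ge2). \label{heat}
\end{equation}
Take a spanning tree of a class and an integer $r\ge1$. If the tree has fewer than
$r$ edges, keep it as one piece. Otherwise split it into edge-disjoint subtrees
with between $r$ and $Cr$ edges. To do so, root it, repeatedly detach a lowest
subtree with at least $r$ edges, and add the remainder to the last piece. There
are at most $\max(1,2m_B/r)$ pieces.

By \eqref{poincare}, a vector on this class with zero sum on every piece obeys
$\|y\|_2^2\le Cr^2\mathcal D(y)$. The eigenvalues of $\mathcal D$ are
$1\pm s_l(X)$, and subtracting $\Pi$ removes one singular value $1$ per class. The
min-max principle therefore gives $\#\{l:s_l(E)>1-u\}\le Cm_B\sqrt u$ for
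$0<u\le c$. The first claim follows. So does the second, since the singular values
below $1-c$ are controlled by $\sum_ls_l(E)^2\le\sum_{ij}X_{ij}^2\le Cm_B$.

\subsection{Sign of the correction}
Expand \eqref{delta} in powers of $\lambda$ and apply \eqref{heat} with $X=P$. For
every integer $L\ge1$,
\begin{equation}
 N\delta(G)=-\sum_{k<2L,\ k\text{ odd}}\frac{\tr P^k}{k}
 +O\bigl(mL^{-1/2}+\log2L\bigr). \label{odd}
\end{equation}
In the bipartite case the spectrum is symmetric, so $\delta(G)=0$. Otherwise
$\Gamma$ has at least $cm$ odd cycles of bounded length. Each adds at least $c$ to
the sum in \eqref{odd}, all of whose terms are nonnegative. A large constant $L$
gives $N\delta(G)\le-cm$, and $L=1$ gives $N\delta(G)\ge-Cm$. This proves the last
two assertions of the theorem.

\section{Decorated lattices}\label{sec:examples}
Consider a periodic lattice on growing tori that respect its sublattices. The
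matrix $P$ is periodic, and its entries do not depend on the size once the torus
is large. Let $p_k$ be the return probability $(P^k)_{ii}$ on the infinite
lattice, averaged over the $N_0$ sites of a unit cell. Under (A1)--(A3),
eq.~\eqref{odd} shows that $\delta(G)$ tends to
\begin{equation}
 \delta=-\sum_{k\text{ odd}}\frac{p_k}{k}
 =\frac1{2N_0}\int_{[0,2\pi]^d}\frac{d^d\theta}{(2\pi)^d}
 \log\frac{\det(1-\hat P(\theta))}{\det(1+\hat P(\theta))}, \label{bz}
\end{equation}
where $\hat P(\theta)$ is the $N_0\times N_0$ Fourier transform of $P$.

\subsection{Lattices with long edges}
Divide $\mathbb Z^d$, $d\ge2$, into the cosets $V_a$ of a subgroup of finite index.
Join $i\in V_a$ to $j\in V_b$ if $0<|i-j|\le\zeta r_{ab}$, in any fixed norm. Here
$\zeta$ is large and $r$ is a symmetric nonnegative matrix. Assume that the support
of $r$ is connected and is also the support of a doubly stochastic matrix.

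Let $q_{ab}$ be the number of neighbours in $V_a$ of a vertex in $V_b$. The total
weights $\pi_{ab}$ that $P$ gives to these neighbours maximize
$\sum\pi_{ab}\log(\zeta^{-d}q_{ab}/\pi_{ab})$ among doubly stochastic matrices. By
strict concavity they converge as $\zeta\to\infty$, and the limits are positive on
the support of $r$. So $P_{ij}$ is of order $\zeta^{-d}$ on every edge.

Cut the torus into boxes with sides between $c\zeta$ and $2c\zeta$, with $c$ small.
Take as cells their intersections with the $V_a$. Declare two cells adjacent when
$r_{ab}>0$ and their boxes coincide or touch, possibly at a corner. Then
(A1)--(A3) hold with $q$ of order $\zeta^d$, and the theorem applies.

For instance, take one sublattice, the maximum norm and an integer range $\zeta$,
so that the coordination number is $q=(2\zeta+1)^d-1$. For $k\ge2$, the product
$qp_k$ tends to the $d$th power of the density at zero of a sum of $k$ uniform
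variables on $[-\frac12,\frac12]$. Dominated convergence, based on \eqref{heat},
gives
\begin{equation}
 \omega=\frac{q-A_d}{e}+o(1),\qquad
 A_d=\sum_{k=3,5,\ldots}\frac1k
 \Bigl[\frac1\pi\int_{-\infty}^\infty\Bigl(\frac{\sin x}{x}\Bigr)^kdx\Bigr]^d .
\end{equation}

\subsection{Multiplied lattices}
Let $G$ be any periodic lattice whose active edges form a connected graph. If that
graph is bipartite, use tori that keep it so. Form $G^{[p]}$ by replacing each
vertex with $p$ copies and each edge with all $p^2$ edges between the copies.

By symmetry the maximizer for $G^{[p]}$ has entries $P_{ij}/p$, and it has the same
nonzero eigenvalues as $P$. The sets of copies serve as cells with $q=p$, and the
active edges define $\Gamma$. Hence
\begin{equation}
 \log\omega^{G^{[p]}}=\log\bigl(p\,\wsp^G\bigr)+\frac{\delta}{p}+O(p^{-1-\eta}),
 \label{mult}
\end{equation}
where $\delta$ is \eqref{bz} for $G$ itself. In this sense Higuchi's value for $G$
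is exact at leading order, whatever the coordination numbers of $G$.

\subsection{Square lattices with diagonals}
Each lattice studied in ref.~\cite{Hig99} is a square lattice with some diagonals.
All horizontal and vertical edges are active, because giving them the weight $1/4$
defines a member of $\mathcal P(G)$. So \eqref{mult} applies to all these lattices.
Take a torus with even sides and paint its vertices black and white alternately.

If all diagonals join black vertices, the white rows of any $X\in\mathcal P(G)$
already fill the black columns. No diagonal is then active, so $\wsp=4/e$ and
$\delta=0$. The same holds with black and white exchanged. The exact relations of
ref.~\cite{Hig99} are instances of \eqref{sat} of this kind.

Suppose instead that there are a black diagonal $ii'$ and a white diagonal $jj'$.
Start from the weights $1/4$ and add a small $\epsilon$ at $(i,i')$ and at
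$(j,j')$. The row and column sums are restored by alternating changes
$-\epsilon,+\epsilon,\ldots,-\epsilon$ along square lattice paths from row $i$ to
column $j'$ and from row $j$ to column $i'$. Thus all diagonals are active, so
$\wsp>4/e$ and $\delta<0$.

This dichotomy matches the table in ref.~\cite{Hig99}, where $\wsp$ lies above the
transfer matrix value for lattices of the second kind.\footnote{The one exception
is the lattice called $D(1,6)$, for which the table lists $\wsp=4/e$. Its diagonals
are seven steps apart in each row and so occur in both colours. That entry
therefore cannot be correct.}

The theorem gives no error bound at $p=1$, but one may still compare. For the
triangular lattice put $Y=|1+e^{i\theta_1}+e^{i\theta_2}|^2$. Then $2\delta$ is the
average of $\log(9-Y)-\log(3+Y)$. The first average is the spanning tree constant
$1.61533\ldots$ \cite{Wu}. For the second, use the expansion in Chebyshev
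polynomials
\[
 \log(3+Y)=\log\frac{27}{4}-2\sum_{k\ge1}\frac{(-3)^{-k}}{k}\,T_k(2Y/9-1)
\]
and the moments $3,15,93,639$ of $Y$. Four terms give $1.7141$, with a remainder
below $0.0023$. Hence $\log\wsp+\delta=0.7424\pm0.0012$, against the value
$0.74088(7)$ reported in ref.~\cite{Hig99}. The discrepancy falls from $0.051$ to
less than $0.003$.

\section{Gaussian formula for a single block}\label{sec:gauss}
I now turn to the proof of \eqref{thm}, and take $q$ large throughout. Put
$\gamma=q^{-1/50}$ and $\varepsilon=1/(\gamma q)=\gamma^{49}$.

Let $X$ be an $n\times n$ doubly stochastic matrix. Its rows are divided into one
or two classes, as are its columns, and $X$ vanishes between different classes. Row
$i$ and column $i$ need not be in the same class. Define $n_\kappa$, $\Pi$ and
$E=X-\Pi$ as before. For a set $U$ of indices, let $F$ be $X$ with the columns in
$U$ replaced by zero. Let $Z(X,U)$ be the sum of $\prod_iX_{i\sigma(i)}$ over the
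permutations $\sigma$ all of whose cycles meet $U$.

\paragraph{Lemma 1.}
\emph{If $n\le q/\gamma$, all $X_{ij}\le\varepsilon$, and $\|E\|,\|F\|\le1-\gamma$,
then, uniformly as $q\to\infty$,}
\begin{equation}
 Z(X,U)=(1+o(1))\,\frac{\det(1-F)}{\sqrt{\det(1-EE^{\mathsf T})}}
 \prod_\kappa\frac{n_\kappa!}{n_\kappa^{n_\kappa}} . \label{lem1}
\end{equation}

This is a variant of the formulae in refs.~\cite{McC,DW} that allows a closing gap.
The Gamma integral and the resummation of the quadratic term below are used in
refs.~\cite{Yi,DW}. The inclusion--exclusion over cycles goes back to
ref.~\cite{GJ}.

Note that $\gamma^{-49}\le n_\kappa\le n\le\gamma^{-51}$. The entries of $E$ and
$F$ are at most $\varepsilon$ in modulus, and their rows and columns have Euclidean
norm at most $\sqrt\varepsilon$.

\subsection{Integral representation}
Inclusion--exclusion over the cycles that avoid $U$ gives
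\[
 Z(X,U)=\sum_S\det(-F_S)\per X_{S^c},
\]
where the subscripts denote principal submatrices. Expand $X=\Pi+E$ in the
permanent. A nonzero term leaves equally many rows and columns of class $\kappa$ to
$\Pi$, say $k$. They contribute
$k!/n_\kappa^k=\int_0^\infty n_\kappa t^ke^{-n_\kappa t}dt$. Write $E^t$ and $F^t$
for the matrices whose rows of class $\kappa$ are divided by $t_\kappa$. Then
\begin{equation}
 Z(X,U)=\int f(1,t)\prod_\kappa n_\kappa t_\kappa^{n_\kappa}
 e^{-n_\kappa t_\kappa}dt_\kappa,\qquad
 f(z,t):=\bigl\langle\det(D-zF^t)\bigr\rangle. \label{rep}
\end{equation}
Here $D$ is diagonal with $D_{ii}=(1+\phi_i)(1+\psi_i)$. The average is given by
Wick's rule with $\langle\phi_i\psi_j\rangle=zE^t_{ij}$ and
$\langle\phi_i\phi_j\rangle=\langle\psi_i\psi_j\rangle=0$.

To realize this average, take a singular value decomposition
$E^t=\sum_ls_lu_lv_l^{\mathsf T}$ and independent standard complex Gaussian
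variables $\zeta_l$. Set $\phi=\sum_l\sqrt{zs_l}\,\zeta_lu_l$ and
$\psi=\sum_l\sqrt{zs_l}\,\bar\zeta_lv_l$. Both fields sum to zero on every class.

\subsection{A bound for all $t$}
Let $|z|\le1+\gamma/4$ and $w_\kappa=\max(t_\kappa,1-\gamma/2)$. Then
$\|zE^w\|,\|zF^w\|\le1-\gamma/4$. Multiply each row and each column of $D-zF^t$ by
the value of $\sqrt{t_\kappa/w_\kappa}$ for its class. Call these factors $a_i$ and
$a'_j$. The matrix becomes $D'-zF^w$ with $D'_{ii}=(a_i+\phi_i)(a'_i+\psi_i)$, where
the fields now have covariance $zE^w$.

Hadamard's inequality and $|x|\le e^{(|x|^2-1)/2}$ give
\begin{align*}
 |\det(D'-zF^w)|&\le\prod_i\bigl(|D'_{ii}|+2\sqrt\varepsilon\bigr)\\
 &\le(1+2e\sqrt\varepsilon)^n\exp\Bigl[\sum_\kappa n_\kappa
 \Bigl(\frac{t_\kappa}{w_\kappa}-1\Bigr)+\frac{\|\phi\|_2^2+\|\psi\|_2^2}{2}\Bigr].
\end{align*}
The terms linear in the fields have cancelled. The average of
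$e^{(\|\phi\|_2^2+\|\psi\|_2^2)/2}$ is $\prod_l(1-s_l(zE^w))^{-1}$. Since
$\sum_ls_l(zE^w)\le2n\sqrt\varepsilon$, it is at most
$e^{8n\sqrt\varepsilon/\gamma}$. Now $t/w-1-t\le-w$ and
$14n\sqrt\varepsilon/\gamma\le\gamma^{-28}$. Therefore
\begin{equation}
 |f(z,t)|\prod_\kappa t_\kappa^{n_\kappa}e^{-n_\kappa t_\kappa}
 \le e^{\gamma^{-28}}\prod_\kappa w_\kappa^{n_\kappa}e^{-n_\kappa w_\kappa}.
 \label{apriori}
\end{equation}

The Gaussian approximation to $f$ is
\[
 f_0(z,t):=\det(1-zF^t)\,\det\bigl(1-z^2E^t(E^t)^{\mathsf T}\bigr)^{-1/2}.
\]
Expansion in traces gives $|\log f_0|\le Cn\varepsilon/\gamma\le C\gamma^{-3}$, even
for complex $t$ with $|t_\kappa-1|\le\gamma/2$. By Cauchy's estimate,
$f_0(1,t)=(1+O(\gamma))f_0(1,1)$ in the box $|t_\kappa-1|\le\gamma^5$.

By \eqref{apriori}, the part of \eqref{rep} outside this box is at most
$\exp(-n-c\gamma^{-39})$. This is negligible, since the right side of \eqref{lem1}
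is at least $\exp(-n-C\gamma^{-3})$. The weight in \eqref{rep} has mass
$(1+o(1))\prod_\kappa n_\kappa!/n_\kappa^{n_\kappa}$ in the box. It remains to show
that $f(1,t)/f_0(1,t)\to1$ uniformly there.

\subsection{Expansion near the saddle point}
Fix $t$ in the box and put $\Theta(z)=f(z,t)/f_0(z,t)$. On the disc
$|z|\le1+\gamma/4$ this function is analytic and bounded by $e^{2\gamma^{-28}}$.

Let $\xi=(\phi,\psi)$, let $A$ be its $2n\times2n$ covariance matrix, and put
$\mathcal G=zF^t(1-zF^t)^{-1}$. As power series in $\xi$,
\begin{align*}
 &\det(D-zF^t)\,e^{-\sum_a\xi_a}=\det(1-zF^t)\,e^{-\sum_a\xi_a^2/2}\,e^{W},\\
 &W:=\sum_a\Bigl(\log(1+\xi_a)-\xi_a+\frac{\xi_a^2}{2}\Bigr)
 +\tr\log\bigl(1-(D^{-1}-1)\mathcal G\bigr).
\end{align*}
Under the average, $\sum_a\xi_a=0$. The factor $e^{-\sum_a\xi_a^2/2}$ changes the
covariance to $A(1+A)^{-1}$ and produces $\det(1+A)^{-1/2}$, which is the second
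factor of $f_0$. This rule holds for small positive definite $A$, and hence as an
identity of power series in the entries of $A$.

It follows that $\Theta=\sum_{j\ge0}\Theta_j$ as a formal power series in $z$. Here
$\Theta_j$ is the Wick average, with the new covariance, of the part of $e^W$ of
degree $2j$ in $\xi$. Each $\Theta_j$ is analytic on the disc and is $O(z^j)$ at the
origin, and $\Theta_0=1$.

On the disc, the geometric series show that all entries of $\mathcal G$ and of
$A(1+A)^{-1}$ are at most $\beta:=18\varepsilon/\gamma$ in modulus. A monomial of
degree $2j$ thus has an average of modulus at most $(2j\beta)^j$. Replace every
coefficient of $W$ by its modulus and every $\xi_a$ by $x>0$. If $x$ and $n\beta x$
are at most $1/10$, the result is at most
\[
 2nx^3+\sum_{k\ge1}(3n\beta x)^k/k\le2nx^3+1 .
\]
For $1\le j\le\gamma^{-30}$ choose $x=(j/n)^{1/3}$. This is allowed, because
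$x\le\gamma^6$ and $n\beta x\le18\gamma^4$. Then
\[
 |\Theta_j|\le(2j\beta)^jx^{-2j}e^{2j+1}=e\,(2e^2n\beta x)^j\le e\,(C\gamma^4)^j .
\]

The remainder $\Theta-\sum_{j\le\gamma^{-30}}\Theta_j$ is therefore bounded by
$2e^{2\gamma^{-28}}$ on the disc. It has a zero of order at least $\gamma^{-30}$ at
the origin. By the Schwarz lemma its modulus at $z=1$ is at most
$2e^{2\gamma^{-28}}(1+\gamma/4)^{-\gamma^{-30}}$, which tends to zero. So
$\Theta(1)\to1$, and Lemma 1 is proved.

\section{Decomposition into blocks}\label{sec:blocks}
Lemma 1 applies only to blocks of a limited size. Deleting the edges between such
blocks would cost an entropy of order one per boundary vertex, far more than the
term to be computed. I use instead overlapping blocks and an exact identity. Put
\[
 \Lambda=q^{1/200},\qquad \ell=q^{1/(400d)},\qquad
 L=\lceil\ell^{2/3}\rceil,\qquad \mathcal R=m\ell^{-1/3}.
\]
Since $\mathcal R=O(Nq^{-1-\eta})$, eq.~\eqref{ham} reduces \eqref{thm} to
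\begin{equation}
 \log\ham P=-N+N\delta(G)+O(\mathcal R). \label{goal}
\end{equation}

\subsection{Blocks and colours}
I first divide $\Gamma$ into \emph{cores} by the ball growing method of
ref.~\cite{Awe}. In the graph of cells not yet used, grow a ball around any cell.
Stop at the first radius $r$ for which one more step would multiply its size by at
most $1+1/\ell$. Remove this ball as a core, and repeat.

By (A1), $r=O(\ell\log\ell)$. Only $O(m/\ell)$ edges of $\Gamma$ join different
cores. As $\Gamma$ is connected, the number $\nu$ of cores is also $O(m/\ell)$, and
$\nu\ge2$ because $m\ge q/R$. Number the cores so that each one but the last is
adjacent to a later one.

The \emph{block} $B_\alpha$ consists of the cells within distance $R$ of core
$\alpha$. It has $m_\alpha\le\Lambda$ cells and is a set of the kind considered in
section \ref{sec:spectrum}. Each cell lies in $O(1)$ blocks. Choose adjacent cells
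$K_1,K_2$ in $B_\nu$. Call a cell \emph{shared} if it lies in several blocks or is
one of $K_1,K_2$. Every block contains two adjacent shared cells. If $m'_\alpha$ is
the number of shared cells in $B_\alpha$, then
\begin{equation}
 \sum_\alpha m_\alpha=O(m),\qquad\sum_\alpha m'_\alpha=O(m/\ell). \label{sizes}
\end{equation}

Next I write $P=\sum_{\alpha=1}^{\nu+2}Q^\alpha$, and call the labels $\alpha$
\emph{colours}. The last two colours will close the cycle. Let
$Q^{\nu+1}_{ij}=1/(2Rq)$ for $i\in K_1$, $j\in K_2$, and zero otherwise. Let
$Q^{\nu+2}$ be its transpose. Divide what remains of $P_{ij}$ equally among the
blocks within which the cells of $i$ and $j$ are joined by a path of length at most
$R$. If $P_{ij}>0$, the block whose core contains $i$ is one of them. For
$\alpha\le\nu$, the matrix $Q^\alpha$ is symmetric and is at least $c/q$ between
adjacent cells of $B_\alpha$.

Let $\rho^\alpha_i$ and $\bar\rho^\alpha_j$ be the row and column sums of
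$Q^\alpha$. On a given cell, each of them is either identically zero or everywhere
at least $c$. Give each vertex $i$ the \emph{out-colour} $\alpha$ with probability
$\rho_i^\alpha$ and the \emph{in-colour} $\alpha$ with probability
$\bar\rho_i^\alpha$, all independently. Let $I_\alpha$ and $J_\alpha$ be the sets of
vertices with out-colour and in-colour $\alpha$, and put
\[
 M^\alpha_{ij}=Q^\alpha_{ij}/(\rho^\alpha_i\bar\rho^\alpha_j)
 \qquad(i\in I_\alpha,\ j\in J_\alpha).
\]
Expanding each factor of $\ham P$ as a sum over colours gives
\begin{equation}
 \ham P=\mathbb E\,\mathcal S,\qquad
 \mathcal S:=\sum_{(\sigma_\alpha)}\prod_\alpha\prod_{i\in I_\alpha}
 M^\alpha_{i\sigma_\alpha(i)} . \label{colour}
\end{equation}
The sum is over families of bijections $\sigma_\alpha:I_\alpha\to J_\alpha$ whose
union is an $N$-cycle. It vanishes unless the colouring is \emph{balanced}, meaning
that every class of every colour has equally many rows and columns. (Each closing
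colour counts as one class.) I then write $n_\alpha=\#I_\alpha=\#J_\alpha$, so that
$\sum_\alpha n_\alpha=N$.

A vertex in an unshared cell of $B_\alpha$ always has both colours equal to
$\alpha$. Between such vertices $M^\alpha$ agrees with $P$. Let $P_\alpha$ be this
principal submatrix of $P$, and put
\[
 \delta_\alpha:=-\sum_{k<2L,\ k\text{ odd}}\frac{\tr P_\alpha^k}{k}.
\]
The closed walks that are at a given vertex at a given step have total weight
$O(1/q)$. A closed walk of $P$ that avoids the shared cells stays in one block.
Hence $\tr P^k=\sum_\alpha\tr P_\alpha^k+O(km/\ell)$, and \eqref{odd} gives
\begin{equation}
 \sum_{\alpha\le\nu}\delta_\alpha=N\delta(G)+O(\mathcal R),\qquad
 |\delta_\alpha|\le C\Lambda\log q. \label{sumdelta}
\end{equation}

\subsection{Regular blocks}
Fix $\alpha\le\nu$ and drop it from $I,J,Q,M,\rho$. Here $\bar\rho=\rho$. Define on
the vertices of $B_\alpha$
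\[
 u_i=\mathbf 1_I(i)/\rho_i-1,\qquad v_j=\mathbf 1_J(j)/\rho_j-1 .
\]
These variables are independent, bounded and centred, and they vanish on unshared
cells. The row and column sums of $M$ are $1+(Qv)_i/\rho_i$ and $1+(Qu)_j/\rho_j$.

Call the block \emph{out-regular} if $\|Qu\|_\infty\le q^{-1/3}$ and $I$ has at
least $c_1q$ vertices in each of its cells. Define \emph{in-regular} in the same
way with $v$ and $J$. A \emph{regular} block has both properties. Hoeffding's
inequality \cite{Hoe} states that a sum of $k$ independent centred variables
bounded by $a$ exceeds $x$ in modulus with probability at most $2e^{-x^2/(2ka^2)}$.
For a small constant $c_1$, each property thus fails with probability at most
$e^{-cq^{1/3}}$.

Let $\tau:J\to I$ be a bijection that fixes the vertices of unshared cells. Let
$U\subset J$ lie in the shared cells and have at least $cq$ vertices in each of two
adjacent cells. Denote by $Z_\alpha(\tau,U)$ the sum of $\prod_iM_{i\sigma(i)}$ over
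the bijections $\sigma:I\to J$ for which every cycle of $\sigma\tau$ meets $U$.
Finally, define a convex function of $y\in\mathbb R^{I\sqcup J}$ by
\[
 \Psi(y)=\sum_{ij}M_{ij}e^{y_i-y_j}-\sum_{i\in I}y_i+\sum_{j\in J}y_j-n_\alpha .
\]

\paragraph{Lemma 2.}
\emph{For a regular block of a balanced colouring, $\Psi$ attains its minimum
$\Psi_\alpha$ at a point with $\|y\|_\infty\le q^{-1/4}$. Uniformly in $\tau$ and
$U$,}
\begin{equation}
 \log Z_\alpha(\tau,U)=-n_\alpha+\Psi_\alpha+\delta_\alpha
 +O\bigl(m_\alpha L^{-1/2}+m'_\alpha L\bigr). \label{lem2}
\end{equation}
By \eqref{sizes}, these errors add up to $O(\mathcal R)$ over all blocks.

To find the minimum, write $\nabla\Psi(y)=g+\mathcal Ly+\mathcal N(y)$. Here
$g=\nabla\Psi(0)$, and $\mathcal L$ is the matrix of the form $\mathcal D$ for $M$.
Regularity gives $\|g\|_\infty\le Cq^{-1/3}$, and
$\|\mathcal N(y)\|_\infty\le C\|y\|_\infty^2$ for $\|y\|_\infty\le1$. By balance,
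all three terms lie in the space of vectors with zero sum on each class.

On that space, \eqref{poincare} gives $\|y\|_2\le C\Lambda^2\|\mathcal Ly\|_2$. The
diagonal of $\mathcal L$ is close to one, and the rows and columns of $M$ have norm
$O(q^{-1/2})$. Therefore
\[
 \|y\|_\infty\le C\|\mathcal Ly\|_\infty+Cq^{-1/2}\|y\|_2
 \le\Lambda^3\|\mathcal Ly\|_\infty .
\]
So $y\mapsto-\mathcal L^{-1}(g+\mathcal N(y))$ maps the ball
$\|y\|_\infty\le q^{-1/4}$ of this space into itself. Brouwer's theorem gives a
critical point of $\Psi$ there, and it is a minimum by convexity.

At this point $X_{ij}=M_{ij}e^{y_i-y_j}$ is doubly stochastic. The $M$-weight of any
bijection is $e^{\Psi_\alpha}$ times its $X$-weight. Give row $\tau(j)$ the label
$j$. Then $Z_\alpha(\tau,U)=e^{\Psi_\alpha}Z(X,U)$.

I check the hypotheses of Lemma 1. The bounds on the size and on the entries are
clear, and $\|E\|\le1-c\Lambda^{-2}$ by \eqref{heat}. The set $U$ contains a fraction
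at least $c/\Lambda$ of the columns of each class. A unit vector $x$ vanishing on
$U$ thus has $\|\Pi x\|_2^2\le1-c/\Lambda$, and
\[
 \|Xx\|_2^2\le\|\Pi x\|_2^2+\|E\|^2\bigl(1-\|\Pi x\|_2^2\bigr)\le1-c\Lambda^{-3}.
\]
As $\gamma=\Lambda^{-4}$, both $\|E\|$ and $\|F\|$ are at most $1-\gamma$. Lemma 1
and Stirling's formula give
\begin{equation}
 \log Z(X,U)=-n_\alpha-\sum_{k\ge1}\frac{\tr F^k}{k}
 +\sum_{k\ge1}\frac{\tr(EE^{\mathsf T})^k}{2k}+O(\log q). \label{traces}
\end{equation}

Since $s_l(F)\le s_l(X)$, one has
$|\tr F^k|\le\sum_ls_l(F)^k\le2\|F\|^k+\sum_ls_l(E)^k$. By \eqref{heat}, ending the
two sums at $2L$ and $L$ respectively costs $O(m_\alpha L^{-1/2}+\log q)$.

The remaining traces are sums over closed walks, because $\tr(EE^{\mathsf T})^k$
differs from $\tr(XX^{\mathsf T})^k$ by the number of classes. Walks that visit a
shared cell contribute $O(km'_\alpha)$. Along the other walks
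$X_{ij}=P_{ij}e^{O(q^{-1/4})}$, and replacing $X$ by $P$ costs
$O(kq^{-1/4}\Lambda)$. Thus
\[
 \tr F^k=\tr P_\alpha^k+O(km'_\alpha),\qquad
 \tr(EE^{\mathsf T})^k=\tr P_\alpha^{2k}+O(km'_\alpha).
\]
The even powers of $P_\alpha$ cancel in \eqref{traces}, and the odd ones give
$\delta_\alpha$. Since $\log q\le L$, this proves Lemma 2.

\section{Bounds on $\mathcal H(G)$}\label{sec:bounds}
\subsection{Upper bound}
Fix a balanced colouring, and let $\mathcal B$ be its set of irregular blocks.
Whenever $\bar\rho^\alpha_j>0$, put
\[
 \chi^\alpha_j=\sum_{i\in I_\alpha}Q^\alpha_{ij}/(\rho^\alpha_i\bar\rho^\alpha_j).
\]
This bounded quantity depends only on the out-colours. For $j\in J_\alpha$ it is a
column sum of $M^\alpha$.

For a regular block, let $U$ consist of all vertices of $J_\alpha$ in shared cells,
and take any $\tau$ as in Lemma 2. A cycle of $\sigma_\alpha\tau$ avoiding $U$ would
be a cycle of $\sigma_\alpha$ that misses the shared cells. This cannot occur in
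\eqref{colour}, so the block contributes at most $Z_\alpha(\tau,U)$. Evaluating
$\Psi$ at $y_i=0$, $y_j=\log\chi_j^\alpha$ shows that
$e^{\Psi_\alpha}\le\prod_{j\in J_\alpha}\chi_j^\alpha$.

Any other colour contributes at most $\per M^\alpha$. Here I use Samorodnitsky's
extension of Bregman's inequality, proved in ref.~\cite{Bar}. If a nonnegative
square matrix has unit column sums, and the entries of column $j$ are at most
$1/k_j$ for a positive integer $k_j$, then its permanent is at most
$\prod_j(k_j!)^{1/k_j}/k_j$. Normalize the columns of $M^\alpha$ and take
$k_j=\max(1,\lfloor cq\chi_j^\alpha\rfloor)$. Stirling's formula gives
\[
 \per M^\alpha\le e^{-n_\alpha}\prod_{j\in J_\alpha}
 \bigl(\chi_j^\alpha+Cq^{-1}\log q\bigr).
\]

Let $\alpha(j)$ be the in-colour of $j$. Put $\epsilon_j=Cq^{-1}\log q$ if $j$ lies
in $K_1$, in $K_2$ or in a block of $\mathcal B$, and $\epsilon_j=0$ otherwise.
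With \eqref{sumdelta} and \eqref{lem2}, the two bounds give
\begin{equation}
 \mathcal S\le e^{-N+N\delta(G)+C\mathcal R}\,q^{C\Lambda\#\mathcal B}
 \prod_{j\in V}\bigl(\chi_j^{\alpha(j)}+\epsilon_j\bigr). \label{up}
\end{equation}

Now regard $\mathcal B$ as a fixed set, and bound the contribution to
$\mathbb E\,\mathcal S$ of the colourings that produce it. In such a colouring, at
least half of $\mathcal B$ fails to be out-regular, or at least half fails to be
in-regular. I treat the first event. The second is handled in the same way with
rows and columns exchanged.

The first event depends only on the out-colours. Each block meets at most
$C\Lambda$ others, and disjoint blocks are independent. So its probability is at
most $2^{\#\mathcal B}\exp(-cq^{1/3}\#\mathcal B/\Lambda)$.

For any fixed out-colours,
$\sum_j\sum_\alpha\bar\rho_j^\alpha\chi_j^\alpha=\sum_\alpha\#I_\alpha=N$. Since
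$x\le e^{x-1}$, the average of the product in \eqref{up} over all in-colours is
\[
 \prod_j\Bigl(\sum_\alpha\bar\rho_j^\alpha\chi_j^\alpha+\epsilon_j\Bigr)
 \le\exp\sum_j\epsilon_j\le q^{C(\Lambda\#\mathcal B+1)} .
\]
As $q^{1/3}/\Lambda$ is much larger than $\Lambda\log q$, the small probability
absorbs every factor that grows with $\#\mathcal B$. Each $\mathcal B$ thus
contributes at most $e^{-N+N\delta(G)+C\mathcal R}$. There are
$2^\nu=e^{O(\mathcal R)}$ sets $\mathcal B$, and the upper bound in \eqref{goal}
follows.

\subsection{Lower bound}
I select a family of balanced colourings, bound $\Psi_\alpha$ from below on it, and
then assemble a single cycle.

\paragraph{Choice of colourings.}
Consider a network with one source and one sink for each cell $K$, both of strength
$\#K$, and one intermediate node for each class of each colour. The numbers
$\sum_{i\in K}\rho_i^\alpha$ and $\sum_{j\in K}\bar\rho_j^\alpha$ form a flow from the
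sources through the classes to the sinks. By the integral flow theorem they can be
rounded up or down to an integer flow $n^\alpha_K$, $\bar n^\alpha_K$. Every
colouring with these counts is balanced.

The out-colours of a shared cell $K$ have the counts $n_K^\alpha$ with probability
at least $q^{-C}$. To see this, add to each $\rho_i^\alpha$ the constant of size
$O(1/q)$ that makes the expected count exactly $n_K^\alpha$. This changes the
probability by a bounded factor. The matrix with $n_K^\alpha$ copies of the column
$(\rho_i^\alpha/n_K^\alpha)_{i\in K}$, for each colour possible on $K$, is then
doubly stochastic. The probability equals its permanent times
$\prod_\alpha(n_K^\alpha)^{n_K^\alpha}/n_K^\alpha!$. A doubly stochastic matrix of
order $k$ has permanent at least $k!/k^k\ge e^{-k}$ \cite{Ego,Fal}, so Stirling's
formula gives the claim. The same holds for in-colours.

Write $u^K$ and $v^K$ for the restrictions of $u$ and $v$ to $K$. Call a colouring
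\emph{good} if the following hold for every shared cell $K$, in every block that
contains it.
\begin{enumerate}
\item[(G1)] The colours on $K$ have the counts $n_K^\alpha$ and $\bar n_K^\alpha$.
\item[(G2)] $\|Qu^K\|_\infty$ and $\|Qv^K\|_\infty$ are at most $q^{-1/2}\log q$.
\item[(G3)] $|u^K\cdot Qv^{K'}|\le\log^2q$ for every cell $K'$ of the block.
\item[(G4)] Each pair of an in-colour and an out-colour that are possible on $K$
 occurs at $cq$ or more of its vertices.
\end{enumerate}

Draw the in-colours first. Their part of (G2) fails in a given cell with
probability at most $e^{-c\log^2q}$, by Hoeffding's inequality. So their parts of
(G1) and (G2) hold with probability at least $q^{-C}$, independently in different
cells.

Given such in-colours, the remaining conditions for $K$ involve only the
out-colours of $K$. Hoeffding's inequality again bounds the failure probability of
(G2)--(G4) by $e^{-c\log^2q}$. For (G3) it is applied to $O(q)$ terms of size
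$O(q^{-1/2}\log q)$, and only $O(1)$ cells $K'$ matter. Hence
\begin{equation}
 \mathbb P(\text{good})\ge q^{-Cm/\ell}\ge e^{-C\mathcal R}. \label{good}
\end{equation}
By (G1) and (G2), every block of a good colouring is regular.

\paragraph{Cost of the scaling.}
For a good colouring I claim that
\begin{equation}
 \Psi_\alpha\ge-Cm'_\alpha\log^2q. \label{cost}
\end{equation}
The gradient splits over the shared cells as $g=\sum_K(g^K-\bar g^K)$, where
\[
 g_i^K=(1+u_i)(Qv^K)_i\ \text{ on rows},\qquad
 \bar g_j^K=(1+v_j)(Qu^K)_j\ \text{ on columns}.
\]
By (G2), $\|g^K\|_2\le C\log q$. By (G1), $|\rho\cdot v^K|<1$. Together with (G3)
this gives
\[
 \sum_ig_i^K=\rho\cdot v^K+u\cdot Qv^K=O(\log^2q).
\]
The same bounds hold for $\bar g^K$. In particular
$\Psi(0)=\sum_K\sum_ig_i^K=O(m'_\alpha\log^2q)$.

The support of $g^K$ lies in a subtree $T$ of $\tilde B_\alpha$ that has $O(1)$
edges and contains the column node of $K$. Indeed, every cell involved is joined to
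$K$ within the block by a path of length at most $R$. In the bipartite case this
length is odd, as required. Otherwise its parity can be changed by a bounded
detour, which goes to the core and around an odd cycle provided by (A3).

Let $y$ be the minimizer from Lemma 2. Subtracting its mean on $T$ and using
\eqref{poincare}, one finds
\[
 |g^K\cdot y|\le C\mathcal D_T(y)^{1/2}\log q+C\log^2q,
\]
and likewise for $\bar g^K$. Each edge of $\tilde B_\alpha$ lies in $O(1)$ of these
trees. So
\[
 |g\cdot y|\le C\bigl(m'_\alpha\mathcal D(y)\bigr)^{1/2}\log q+Cm'_\alpha\log^2q.
\]
Since $e^s\ge1+s+s^2/4$ for $|s|\le1$, one also has
$\Psi(y)\ge\Psi(0)+g\cdot y+\mathcal D(y)/4$. Minimizing over the value of
$\mathcal D(y)$ proves \eqref{cost}.

\paragraph{Assembling one cycle.}
Fix a good colouring and choose $\sigma_1,\sigma_2,\ldots$ in order. Suppose that
those before $\sigma_\alpha$ have created no cycle. They cover $V$ by disjoint
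directed paths, some of which are single vertices. Each $j\in J_\alpha$ starts one
of these paths, and the last vertex of that path has out-colour at least $\alpha$.
If that out-colour is $\alpha$, let $\tau(j)$ be this last vertex. Otherwise put $j$
into $U$. Extend $\tau$ to a bijection $J_\alpha\to I_\alpha$. Then $\sigma_\alpha$
creates no cycle exactly when every cycle of $\sigma_\alpha\tau$ meets $U$.

Let $\alpha\le\nu$. A vertex in an unshared cell of $B_\alpha$ is still isolated, so
it is fixed by $\tau$ and is not in $U$. A vertex with in-colour $\alpha$ and a later
out-colour is isolated too, and it lies in $U$. By (G4), two adjacent cells each
contain at least $cq$ such vertices. For $\alpha<\nu$ they are the ends of an edge of
$\Gamma$ from core $\alpha$ to a later core, and for $\alpha=\nu$ they are $K_1$ and
$K_2$. So Lemma 2 gives the total weight of the allowed $\sigma_\alpha$, whatever the
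earlier choices were.

For the two closing colours, all entries of $M^\alpha$ equal $1/\mu$, where
$\mu=\sum_{ij}Q^\alpha_{ij}$ and $|\mu-n_\alpha|<1$. Keep the $(n_\alpha-1)!$
bijections for which $\sigma_\alpha\tau$ is a single cycle. Their total weight is at
least $e^{-n_\alpha}q^{-C}$. For $\alpha=\nu+1$, the set $U$ is not empty by (G4) on
$K_2$, so no cycle is closed. For $\alpha=\nu+2$, the set $U$ is empty and all the
paths are joined into one $N$-cycle.

Multiplying these bounds and using \eqref{sizes}, \eqref{sumdelta} and \eqref{cost},
one gets $\mathcal S\ge e^{-N+N\delta(G)-C\mathcal R}$ for every good colouring. With
\eqref{colour} and \eqref{good}, this is the lower bound in \eqref{goal}. The proof
of the theorem is complete.

\section{Summary}\label{sec:summary}
I have proved the saddle point estimate for Hamiltonian cycles on inhomogeneous
spread-out lattices, together with its correction of order $1/q$, uniformly in the
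size of the lattice. In the correction, the closed walks of even length cancel
between the exclusion of short loops and the fluctuations about the saddle point.
The odd ones remain. The estimate is therefore accurate beyond order $1/q$ in the
bipartite case, and too large at that order otherwise.

The entropy representation also shows that $\wsp$ is monotone under addition of
edges. Whenever it stays unchanged, so does the exact number of cycles.

The theorem is asymptotic in $q$, and I have not tried to optimize $\eta$. It gives
no error bound for lattices of small coordination number, so the close agreement
found for the triangular lattice remains an observation. The method says nothing
about the scaling exponents.

\end{document}
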